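\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\dB}{d_{\mathrm B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the Zero--Rate Reliability of Finite--State Channels with
Input--Dependent States: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self--contained proof of the zero--rate coding theorem for
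finite--state channels whose state is driven by the input, under an input
constraint. The converse of Merhav's theorem is proved as he stated it, without
Berlekamp's recursion and without Ramsey theory. The direct part, as stated, is
false in general. It becomes true, and matches the converse, when the time
sharing in the formula is required to respect the state transitions and the cost
level exceeds the cost of the cheapest letter. The formula is unchanged when the
average Bhattacharyya distance is concave, as it is for the Gaussian channel with
inter--symbol interference (ISI). Two binary channels with ISI show that the
correction is needed.
\end{abstract}

\section{Introduction}

The reliability of a discrete memoryless channel (DMC) at vanishing rate was
determined in the 1960s. Gallager's expurgated bound \cite{Gallager65} gave the
direct part in 1965, and Berlekamp's converse appeared in \cite{SGB67} in 1967.
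The converse is the hard half. The error exponent of two codewords may exceed
their Bhattacharyya distance, so one must find, in an arbitrary large code, pairs
for which the excess is negligible. Berlekamp found them by repeatedly halving
and concatenating the code, a procedure that Wagner and Anantharam \cite{WA05}
later recast in inner--product spaces. In 2002, Blinovsky \cite{Blinovsky02}
replaced the recursion by a Ramsey--type result of Koml\'os \cite{Komlos90}.
Bondaschi and Dalai \cite{BD} worked out this approach in full (see also
\cite{BGD}), and theirs is the simplest complete proof known to us.

For channels with memory, Merhav \cite{Merhav14} considered in 2014 the
finite--state channels (FSC's) whose state is a deterministic, recursive function
of the past inputs. His Theorem 1 equates their zero--rate reliability, under an
input constraint, with the maximum of the upper concave envelope (UCE) of an
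average Bhattacharyya distance. His direct part uses Eulerian circuits, Markov
types and a limit of expurgated bounds. His converse quotes Berlekamp's proof.

The purpose of this paper is to replace all of these tools, Berlekamp's argument
included. In the converse, we choose a subcode by maximizing a single function,
and then use the inequalities of Jensen and Cauchy--Schwarz. In the direct part,
we concatenate independent random loops and use the Chernoff bound.

The theorem cannot be proved exactly as stated in \cite{Merhav14}, because its
direct part is false. The difficulty lies in the distributions that are
time--shared in the UCE. The direct proof in \cite{Merhav14} treats them as Markov
types, which have equal marginals, whereas the converse takes them to be the
column distributions of a code, which need not. Section 4 shows that the direct
part fails if they are unrestricted, as in the definition given there, and that
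the converse fails if they must have equal marginals. We therefore prove the
stated converse, together with a corrected formula that is exact. It agrees with
Merhav's in the concave case. In general it is less explicit than his, since we
have no bound on the alphabet size of the time--sharing variable.

Several ingredients are borrowed. The tilted distribution for two codewords, the
antisymmetry of the resulting drift, and the Plotkin averaging come from
\cite{SGB67}, where the recursion is also controlled by a quadratic potential.
Giving up part of a code to remove correlations is the idea of the wringing
technique of Dueck \cite{Dueck81} and Ahlswede \cite{Ahlswede82}. Lemma 1 below is
an elementary relative of Eldan's decomposition of a measure into components with
small covariance \cite{Eldan} (see also \cite{EM}). What we contribute is its
extremal proof, its use in the zero--rate converse, and the correction.

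\section{Preliminaries}

We begin with a memoryless channel having a finite input alphabet $\calA$ and
output distributions $\{p_a,~a\in\calA\}$. For continuous outputs, read densities
and integrals. The Bhattacharyya distance, and its average under a distribution
$v$ on $\calA$, are
\begin{equation}
\dB(a,a')\dfn-\ln\sum_y\sqrt{p_a(y)p_{a'}(y)},\qquad
E_0(v)\dfn\sum_{a,a'}v(a)v(a')\dB(a,a').
\end{equation}
Infinite distances are allowed, with $0\cdot\infty=0$. For words
$\ba,\ba'\in\calA^n$, let $\dB(\ba,\ba')=\sum_t\dB(a_t,a_t')$. The
\emph{column distributions} $v_1,\ldots,v_n$ of a random word are the laws of its
letters. Those of a code refer to a uniformly drawn message. If $\ba'$ is an
independent copy of a random word $\ba$, then
\begin{equation}\label{plotkin}
\Ex\,\dB(\ba,\ba')=\sum_{t=1}^nE_0(v_t).
\end{equation}

The first lemma provides a large subcode on which every linear functional is
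concentrated.

\begin{lemma}
Let $z_1,\ldots,z_M$, $M\ge2$, be vectors in a Euclidean space with
$\|z_i\|^2\le n$, and let $\kappa=2n/\ln M$. There is a set
$B\subseteq\{1,\ldots,M\}$ with $|B|\ge\sqrt M$ such that, if $Z=z_I$ with $I$
uniform on $B$, then
\begin{equation}\label{conc}
\Ex\,|\langle\theta,Z-\Ex Z\rangle|\le\sqrt\kappa\,\|\theta\|
\qquad\mbox{for every vector }\theta .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Write $\bar z(B)$ for the average of $\{z_i,~i\in B\}$, and choose a nonempty $B$
that maximizes
\[
\|\bar z(B)\|^2+\kappa\ln|B| .
\]
Comparison with the full set gives $n+\kappa\ln|B|\ge\kappa\ln M=2n$, that is,
$|B|\ge\sqrt M$. Given $\theta$, split $B$ into at most two nonempty parts $B_j$,
according to whether $\langle\theta,z_i-\bar z(B)\rangle\ge0$, and let
$\alpha_j=|B_j|/|B|$. Since $\bar z(B)=\sum_j\alpha_j\bar z(B_j)$, the maximality
of $B$ gives
\[
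\sum_j\alpha_j\|\bar z(B_j)-\bar z(B)\|^2
=\sum_j\alpha_j\left(\|\bar z(B_j)\|^2-\|\bar z(B)\|^2\right)
\le\kappa\sum_j\alpha_j\ln\frac1{\alpha_j}\le\kappa .
\]
The sign is constant on each part, so the left--hand side of (\ref{conc}) equals
$\sum_j\alpha_j|\langle\theta,\bar z(B_j)-\bar z(B)\rangle|$. Now apply the
Cauchy--Schwarz inequality. \qed

The second lemma is the zero--rate converse for memoryless channels.

\begin{lemma}
If a code of length $n$ has $M\ge2$ messages, each with conditional error
probability at most $\epsilon$, then it has a subcode whose column distributions
satisfy
\begin{equation}\label{dmc}
\left(1-\frac1{\sqrt M}\right)\ln\frac1{2\epsilon}
\le\sum_{t=1}^nE_0(v_t)+c\left(\sqrt n+\frac n{\sqrt{\ln M}}\right),
\end{equation}
where $c$ depends only on the channel.
\end{lemma}

\noindent{\it Proof.}
We may assume $\epsilon<1/2$. When $\dB(a,a')<\infty$, consider the distribution
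$p_{aa'}=e^{\dB(a,a')}\sqrt{p_ap_{a'}}$ and, on its support, the function
$\lambda_{aa'}=\frac12\ln(p_a/p_{a'})$. Under $p_{aa'}$ this function has a finite
second moment, because
\[
\sqrt{p_ap_{a'}}\,\lambda_{aa'}^2
=\max\{p_a,p_{a'}\}\,e^{-|\lambda_{aa'}|}\lambda_{aa'}^2\le p_a+p_{a'} .
\]
Let $\mu(a,a')$ be its mean, and let $c_1^2$ be the largest of these finitely many
variances. Put $\mu(a,a')=0$ when $\dB(a,a')=\infty$. Then
$\mu(a,a')=-\mu(a',a)$. For words, let $\mu(\ba,\ba')=\sum_t\mu(a_t,a_t')$.

Let $\ba,\ba'$ be the codewords of two different messages, with
$\dB(\ba,\ba')<\infty$. Their decoding regions are disjoint, so
\[
2\epsilon\ge\sum_{\by}\min\{P(\by|\ba),P(\by|\ba')\}
=e^{-\dB(\ba,\ba')}\,
\Ex\exp\Big\{-\Big|\sum_t\lambda_{a_ta_t'}(Y_t)\Big|\Big\},
\]
where the $Y_t\sim p_{a_ta_t'}$ are independent. The sum in the exponent has mean
$\mu(\ba,\ba')$ and variance at most $c_1^2n$. By Jensen's inequality,
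\begin{equation}\label{pair}
\ln\frac1{2\epsilon}\le\dB(\ba,\ba')+|\mu(\ba,\ba')|+c_1\sqrt n .
\end{equation}
This holds trivially when the distance is infinite.

Represent each codeword by the concatenation $z\in\mathbb R^{n|\calA|}$ of the
indicator vectors of its letters, so that $\|z\|^2=n$. Then
$\mu(\ba,\ba')=\langle z,Tz'\rangle$, where $T$ is block diagonal with $n$ copies
of the matrix $\{\mu(a,a')\}$. Thus $T$ is antisymmetric, and its operator norm
$c_2$ does not depend on $n$. Take $B$ from Lemma 1 and draw two messages from it,
independently and uniformly. Let $Z,Z'$ be their vectors and $\bar Z=\Ex Z$. As
$\langle\bar Z,T\bar Z\rangle=0$,
\[
\langle Z,TZ'\rangle=\langle TZ',Z-\bar Z\rangle-\langle T\bar Z,Z'-\bar Z\rangle .
\]
Applying (\ref{conc}) to both terms (to the first, conditionally on $Z'$), we get
\begin{equation}\label{drift}
\Ex\,|\mu(\ba,\ba')|\le2c_2\sqrt{n\kappa}=\frac{2\sqrt2\,c_2\,n}{\sqrt{\ln M}} .
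\end{equation}
The right--hand side of (\ref{pair}) is never negative, and the two messages
differ with probability at least $1-1/\sqrt M$. Taking expectations and using
(\ref{plotkin}) and (\ref{drift}) gives (\ref{dmc}). \qed

\section{Main Result}

We use the model of \cite{Merhav14}. The input alphabet $\calX$ and the state set
$\calS$ are finite. The state obeys $s_{t+1}=f(s_t,x_t)$ and reveals the last
input through $x_t=g(s_{t+1})$. Given the inputs, the outputs are independent,
with laws $p(\cdot|s_t,s_{t+1})$. Let $\calA$ be the set of feasible pairs
$a=(s,s_+)$, those with $s_+=f(s,g(s_+))$, which we call \emph{arcs}. An input
word is the same thing as a path of arcs from the initial state, and the channel
acts on this path as a memoryless channel with input alphabet $\calA$. So
Section 2 applies.

Every codeword must satisfy $\sum_t\phi(x_t)\le n\Gamma$. We set
$\phi(s,s_+)=\phi(g(s_+))$, and extend $\phi$ additively to paths and linearly to
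distributions on $\calA$. Let $\phi_{\min}$ and $\phi_{\max}$ be the extreme costs
of a letter. Codewords exist only if $\Gamma\ge\phi_{\min}$, which we assume. With
$P_e(R,n)$ the least average error probability of an admissible code of length $n$
with at least $e^{nR}$ messages,
\begin{equation}
\calE_0^+(\Gamma)\dfn\lim_{R\downarrow0}\limsup_{n\to\infty}
\frac{-\ln P_e(R,n)}n,\qquad
\calE_0^-(\Gamma)\dfn\lim_{R\downarrow0}\liminf_{n\to\infty}
\frac{-\ln P_e(R,n)}n .
\end{equation}

Two assumptions on $f$ appear. \emph{Uniform approachability} means that, for some
state $\sigma$ and some $r$, every state has a path of length exactly $r$ to
$\sigma$. \emph{Double irreducibility} means that two copies of the machine, fed
by separate inputs, can be led from any pair of states to any other pair. As in
the proof in \cite{Merhav14}, the machine starts at $\sigma$.

Double irreducibility makes the graph of arcs strongly connected. It also makes it
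aperiodic, since otherwise the difference between the cyclic classes of the two
copies could never change. Hence, by a standard property of such graphs, there is
an $r$ for which any state leads to any state in exactly $r$ steps. In this case
uniform approachability holds too, and $\sigma$ may be any state.

For a distribution $v$ on $\calA$, let $v^-$ and $v^+$ be the marginals of $s$ and
of $s_+$. The class $\calQ_\Gamma$ consists of the distributions $q$ on $\calA$
with $q^-=q^+$, strongly connected support, and $\phi(q)\le\Gamma$. A \emph{time
sharing} of $q$ is a representation $q=\sum_{u\in\calU}w(u)v_u$, with $\calU$
finite, positive weights $w(u)$, and distributions $v_u$ on $\calA$. Its
\emph{value} is $\sum_uw(u)E_0(v_u)$. The UCE $\overline E_0(q)$ of
\cite{Merhav14} is the supremum of this value over all time sharings of $q$.

We call a time sharing \emph{cyclic} if there is a permutation $\tau$ of $\calU$
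with
\begin{equation}\label{cyclic}
w(\tau u)=w(u),\qquad v_u^+=v_{\tau u}^-\qquad\mbox{for all }u\in\calU .
\end{equation}
In words, each component ends in the state distribution with which its successor
begins. Let $\widehat E_0(q)$ be the supremum of the value over cyclic time
sharings of $q$. Then $E_0\le\widehat E_0\le\overline E_0$ on $\calQ_\Gamma$.
Since $\calQ_\Gamma$ need not be closed, we write suprema where \cite{Merhav14}
has maxima, and we define
\begin{equation}
F(\Gamma)\dfn\sup_{q\in\calQ_\Gamma}\widehat E_0(q).
\end{equation}

\begin{theorem}
Under uniform approachability,
\begin{equation}\label{converse}
\calE_0^+(\Gamma)\le F(\Gamma)\le\sup_{q\in\calQ_\Gamma}\overline E_0(q).
\end{equation}
Under double irreducibility, and for $\Gamma>\phi_{\min}$,
\begin{equation}\label{direct}
\calE_0^-(\Gamma)\ge F(\Gamma),
\end{equation}
and therefore $\calE_0^+(\Gamma)=\calE_0^-(\Gamma)=F(\Gamma)$. If $E_0$ is concave
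on the simplex of distributions on $\calA$, then
$F(\Gamma)=\sup_{q\in\calQ_\Gamma}\overline E_0(q)=\sup_{q\in\calQ_\Gamma}E_0(q)$.
\end{theorem}

The outer inequality in (\ref{converse}) is the converse stated in
\cite{Merhav14}. Taking $\tau$ to be the identity shows that (\ref{direct}) covers
every time sharing of distributions with equal marginals, which is the case that
the construction in \cite{Merhav14} addresses.

\medskip\noindent{\it Proof.}
The second inequality in (\ref{converse}) and the last assertion follow from
$E_0\le\widehat E_0\le\overline E_0$. It remains to prove the direct part
(\ref{direct}) and the converse part $\calE_0^+(\Gamma)\le F(\Gamma)$.

\medskip\noindent{\it Direct part.}
Fix $q\in\calQ_\Gamma$, a cyclic time sharing of $q$, and a number $E$ below its
value. We build a random loop at $\sigma$, with large integer parameters $h$ and
$j$.

For each cycle of $\tau$, pick an element $u$ and generate a path as follows. Draw
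the first arc from $v_u$, draw the next from $v_{\tau u}$ conditioned on starting
at the state just reached, and so on, going $\lfloor hw(u)\rfloor$ times around
the cycle. By (\ref{cyclic}), the successive arcs have the laws
$v_u,v_{\tau u},\ldots$ Starting from $\sigma$, traverse these paths in turn,
reaching the start of each by a connecting path of length $r$. Then send the
cheapest letter $j$ times, and return to $\sigma$ in $r$ steps.

The resulting loop $\bb$ has a non--random length $\ell=h+j+O(1)$, where $O(1)$ is
bounded independently of $h$ and $j$. Each $v_u$ occurs at least
$\lfloor hw(u)\rfloor$ times among its column distributions. Counting costs, and
applying (\ref{plotkin}) to an independent copy $\bb'$, we have
\begin{align*}
\Ex\,\phi(\bb)-\ell\Gamma&\le h[\phi(q)-\Gamma]-j(\Gamma-\phi_{\min})+O(1),\\
\Ex\,\dB(\bb,\bb')&\ge\sum_u\lfloor hw(u)\rfloor E_0(v_u).
\end{align*}
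Fixing first $j$ and then $h$ large enough, we obtain
$\Ex\,\phi(\bb)<\ell\Gamma$ and $\Ex\,\dB(\bb,\bb')>\ell E$.

Form a random codeword of length $n$ from $N=\lfloor n/\ell\rfloor$ independent
copies of $\bb$, and fill the remaining positions with the cheapest letter. By the
Chernoff bound, there is a $\gamma>0$ such that each of the following events has
probability at most $e^{-\gamma N}$: a codeword costs more than $n\Gamma$; two
independent codewords are at distance less than $N\ell E$. (Infinite distances are
first truncated at a large finite level.) Draw $M=\lceil e^{nR}\rceil$ codewords
independently, with $0<R<\gamma/(2\ell)$. Since $M^2e^{-\gamma N}\to0$, for all
large $n$ there is an admissible code with all distances at least $N\ell E$. Under
maximum likelihood decoding, the union--Bhattacharyya bound gives
$P_e(R,n)\le Me^{-N\ell E}$. Letting $n\to\infty$ and then $R\downarrow0$ yields
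$\calE_0^-(\Gamma)\ge E$, which proves (\ref{direct}).

\medskip\noindent{\it Converse part.}
Suppose first that a random path of length $k$ begins and ends at one fixed state,
and costs at most $k\Gamma$. Its column distributions, with equal weights and
$\tau t=t+1\pmod k$, form a cyclic time sharing of their average $q$. This $q$ has
equal marginals and satisfies $\phi(q)\le\Gamma$. Its support is a union of closed
paths through one state, hence strongly connected. So $q\in\calQ_\Gamma$, and
\begin{equation}\label{loop}
\sum_{t=1}^kE_0(v_t)\le kF(\Gamma).
\end{equation}

Now fix $R>0$ and take an admissible code with at least $e^{nR}$ messages and
error probability $P_e$. At least half of the messages have conditional error
probability at most $2P_e$. Applied to them, Lemma 2 gives a subcode with
\begin{equation}\label{almost}
(1-o(1))\ln\frac1{4P_e}\le\sum_{t=1}^nE_0(v_t)+O(\sqrt n),
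\end{equation}
uniformly over the codes. Let $\Gamma>\phi_{\min}$, and fix $j$ with
$j(\Gamma-\phi_{\min})\ge r(\phi_{\max}-\Gamma)$. Extend each word of the subcode
by $j$ cheapest letters, followed by $r$ letters that lead to $\sigma$. The
extended words are loops at $\sigma$ of length $k=n+j+r$ and cost at most
$k\Gamma$. By (\ref{loop}) and $E_0\ge0$, the sum in (\ref{almost}) is at most
$(n+j+r)F(\Gamma)$. Dividing by $n$ gives $\calE_0^+(\Gamma)\le F(\Gamma)$. The
endpoint $\Gamma=\phi_{\min}$ also follows from (\ref{loop}), as shown in the
Appendix. \qed

\section{Channels with ISI}

For the Gaussian ISI channel with a finite input alphabet, $E_0(v)$ is
proportional to the variance of the noiseless output under $v$. It is concave, so
Theorem 1 gives the formula of \cite{Merhav14} for every $\Gamma>\phi_{\min}$. We
now show that this formula can fail for other channels with ISI, in either
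direction, depending on how the UCE is read.

Let the input and the output be binary, with $s_t=x_{t-1}$ and no input constraint
(say, $\phi\equiv0$ and $\Gamma=1$). Both assumptions on $f$ hold, and the arcs
are $00$, $01$, $10$ and $11$. Each arc will have one of the output laws
\[
W_0=(1-\eta,\eta),\qquad W_1=(\eta,1-\eta),\qquad W_*=(\tfrac12,\tfrac12),
\]
where $2\sqrt{\eta(1-\eta)}=e^{-3}$. The distance between $W_0$ and $W_1$ is $3$.
The distance from $W_*$ to either of them is
$-\ln[(\sqrt\eta+\sqrt{1-\eta})/\sqrt2]\le\frac12\ln2$. Writing $v(W)$ for the
total mass of the arcs with law $W$, and using
$2v(W_*)[1-v(W_*)]\le\frac12$ and $\frac14\ln2<\frac15$, we get
\begin{equation}\label{approx}
6\,v(W_0)v(W_1)\le E_0(v)\le6\,v(W_0)v(W_1)+\tfrac15 .
\end{equation}

\medskip\noindent{\it Example 1: the unrestricted UCE is not achievable.}
Assign $W_0$ to $00$, $W_1$ to $01$, and $W_*$ to $10$ and $11$. This is a binary
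symmetric channel that emits pure noise right after each input $1$. The uniform
distribution $q$ on $\{00,01,10\}$ belongs to $\calQ_\Gamma$. It is the mixture,
with weights $\frac23$ and $\frac13$, of the uniform distribution on $\{00,01\}$
and the point mass at $10$. By (\ref{approx}),
$\overline E_0(q)\ge\frac23\cdot\frac32=1$.

Now take any cyclic time sharing, and let $\alpha_u=v_u(00)$, $\beta_u=v_u(01)$
and $\xi_u=\beta_u+\beta_{\tau u}$. By (\ref{cyclic}),
\[
\beta_u\le v_u^+(1)=v_{\tau u}^-(1)=1-\alpha_{\tau u}-\beta_{\tau u},
\]
so $\alpha_{\tau u}\le1-\xi_u$. Since $\tau$ preserves $w$,
\[
\sum_uw(u)\,2\alpha_u\beta_u
\le\sum_uw(u)\,2\beta_{\tau u}(1-\beta_u-\beta_{\tau u})
=\sum_uw(u)\,\xi_u(1-\xi_u)\le\tfrac14 .
\]
Theorem 1 and (\ref{approx}) now give
\[
\calE_0^+(\Gamma)\le\tfrac34+\tfrac15<1\le
\sup_{q\in\calQ_\Gamma}\overline E_0(q),
\]
contrary to the direct part stated in \cite{Merhav14}.

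\medskip\noindent{\it Example 2: components with equal marginals do not suffice.}
Change the law of the arc $11$ to $W_0$. If $v^-=v^+$, then $v(01)=v(10)=\beta$
for some $\beta$, and
\[
E_0(v)\le6\beta(1-2\beta)+\tfrac15\le\tfrac34+\tfrac15<1 .
\]
The same bound holds for the value of any time sharing of such distributions. On
the other hand, let $v_1$ be uniform on $\{00,01\}$, let $v_2$ be uniform on
$\{01,11\}$, and let $v_3$ be the point mass at $10$. These are the column
distributions of the two input blocks $010$ and $110$, sent from state $0$. With
equal weights they form a cyclic time sharing of a member of $\calQ_\Gamma$, of
value at least $\frac13(\frac32+\frac32+0)=1$. So $\calE_0^-(\Gamma)\ge1$, and the
converse would be false if the UCE were restricted to components with equal
marginals.

\section*{Appendix}

{\it The converse at $\Gamma=\phi_{\min}$.}
Here every letter of every codeword costs exactly $\Gamma$. Cut the path of a
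codeword at its last visit to the initial state, take one step, cut again at the
last visit to the state just reached, and continue in this way. The path splits
into at most $|\calS|$ closed segments, possibly empty, separated by single arcs.
The states and times of the cuts can be chosen in only polynomially many ways.
Before applying Lemma 2, keep the largest class of messages that share these
states and times. It is still exponentially large, so (\ref{almost}) holds. Each
separating arc is common to all the words and contributes $0$ to the sum in
(\ref{almost}), and (\ref{loop}) applies to each nonempty closed segment. The sum
is therefore at most $nF(\Gamma)$, as required.

\medskip\noindent{\it The direct part needs $\Gamma>\phi_{\min}$, even for concave
$E_0$.}
Take the states $A,B,C$. Input $1$ always leads to $C$, and input $0$ leads from
$C$ to $A$, from $A$ to $B$, and from $B$ to $A$. This machine is strongly
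connected and has a self--loop, so it is doubly irreducible. Let $\phi(x)=x$ and
$\Gamma=0$, and let the outputs be Gaussian with unit variance and distinct means.
Only the all--zero word is admissible, so no information can be sent. Yet the
uniform distribution on the arcs $AB$ and $BA$ lies in $\calQ_0$ and has $E_0>0$.

\medskip\noindent{\it The converse needs the convention $s_1=\sigma$.}
Let the inputs $0,1,2$ cost $0,1,1$, and let $\Gamma=\frac12$. The state records
the last input and whether a $0$ has ever been sent. Before the first $0$, the
channel is a binary symmetric channel on $\{1,2\}$ with positive capacity. From
then on, its output is pure noise. The state that follows a $0$ is uniformly
approachable. By connectivity and the cost constraint, every $q\in\calQ_\Gamma$ is
supported on pure--noise arcs, so $\overline E_0(q)=0$. If, however, the machine
starts in a state where no $0$ has been sent, a positive exponent is obtained by
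coding over the first half of the block and then sending zeros.

\end{document}
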